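\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\mC}{\mathcal C}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}

\begin{document}
\title{Posterior contraction for support boundary recovery\\ without entropy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the posterior for the boundary $f$ of a Poisson point process with intensity $n\one(f(x)\le y)$. Rei\ss\ and Schmidt-Hieber obtained $L^1$-contraction at rate $\eps_n$ from a prior mass bound, an entropy bound and a sieve condition. We determine what the prior mass bound implies on its own. For every prior it gives the rate $\eps_n$ in $L^p$ for $p<1/2$. This fails for $p\ge1/2$, and the worst $L^1$-rate for bounded priors is $\sqrt{\eps_n}$. For the $L^1$-rate $\eps_n$ we replace entropy by an overlap condition on the parameter class which is necessary and sufficient. For log-concave priors and for priors with independent wavelet coefficients, prior mass alone suffices in $L^1$. Exact rates for heavy-tailed wavelet priors follow.
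\end{abstract}

\section{Introduction}

Let $N$ be a Poisson point process (PPP) on $[0,1]\times\R$ with intensity
\[
\lambda_f(x,y)=n\one(f(x)\le y).
\]
Its points fill the region above the graph of an unknown function $f$, which is to be estimated. This is the continuous counterpart of regression with one-sided errors \cite{MR}. The model is irregular, and its information geometry is that of $L^1$.

The general contraction theorem for this model is due to Rei\ss\ and Schmidt-Hieber \cite[Theorem 2.3]{RS} and follows the scheme of \cite{GGV,GV}. Suppose that for sets $\Theta_n$ and constants $A>0$, $C,C',C''\ge1$,
\begin{itemize}
\item[(i)] $\mN(\eps_n,\Theta_n,\|\cdot\|_\infty)\le C''e^{C'n\eps_n}$,
\item[(ii)] $\Pi(f\le f_0,\ \|f-f_0\|_1\le A\eps_n)\ge e^{-Cn\eps_n}$,
\item[(iii)] $\Pi(\Theta_n^c)\le C''e^{-(C+A+1)n\eps_n}$.
\end{itemize}
Then $E_{f_0}\Pi(\|f-f_0\|_1\ge M\eps_n|N)\le 3C''e^{-n\eps_n}$ for some $M$. In their proof, (ii) controls the part of $f$ below $f_0$, and the entropy bound controls the part above $f_0$. The theorem is also the basis of the contraction rates in \cite{RS2}, and we know of no later improvement. Checking (i) and (iii) leads to restrictions. For wavelet priors of smoothness $\alpha$ whose coefficients have tails $e^{-\gamma|x|^q}$, no result is obtained in \cite{RS} when $q\le1/(2\alpha)$, and it is left open there whether this can be avoided.

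In this article we ask whether (i) and (iii) are needed at all. The answer has three parts. First, (ii) alone controls the part of $f$ above $f_0$ as well. For every prior, the posterior contracts at rate $\eps_n$ in $L^p$ for all $p<1/2$. The threshold $1/2$ is sharp, and for bounded priors we find the worst possible rate in each $L^p$, $p<\infty$. In particular, (i) and (iii) cannot simply be deleted when the loss is $L^1$. Second, we identify what has to replace (i) for this loss. It is a bound on the number of functions whose regions above $f_0$ are almost disjoint, and it is necessary and sufficient for a parameter class to admit such a theorem.

Third, (ii) alone does give the $L^1$-rate $\eps_n$ for two large families: log-concave priors, together with countable mixtures of them, and all priors with independent wavelet coefficients. This answers the question from \cite{RS}. For Gaussian priors we also weaken (ii), so that only centred $L^1$ small ball probabilities are needed.

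In general models, prior mass suffices for tempered posteriors \cite{Zh,BPY}, but it does not ensure consistency of the ordinary posterior \cite{BSW}. Our counterexamples use the overfitting mechanism of \cite{BSW}. Covering numbers can be replaced by sums of powers of prior probabilities \cite{Wa,Xi}, and we use the square root device of \cite{Wa}. Robust tests for Poisson processes \cite{Bi} provide a classical way to replace the supremum norm in (i) by the $L^1$-norm. Our overlap condition is weaker than this. For regular models, \cite{ADH} extends the Gaussian theory of \cite{VZ} to $p$-exponential priors with $1\le p\le2$. Adaptation by heavy-tailed series priors was discovered in \cite{AC}, and \cite{ACE} treats tails with $p<1$, with upper bounds for tempered posteriors. All our results concern the ordinary posterior.

Section \ref{s:gen} contains the results for general priors. Log-concave and Gaussian priors are treated in Section \ref{s:lc}, and wavelet priors in Section \ref{s:wav}. The proofs are collected in the appendix.

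{\it Notation.} We write $f_\pm=\max(\pm f,0)$ and $\|f\|_p=(\int_0^1|f|^p)^{1/p}$, also for $p<1$. Lebesgue measure is $|\cdot|$, covering numbers are denoted by $\mN$, and $\mC^\beta(R)$ is the H\"older ball of radius $R$, with the supremum norm included in the H\"older norm. A dyadic partition is a partition of $[0,1)$ into finitely many dyadic intervals, called cells. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants. Results of \cite{RS} are numbered as in its arXiv version.

\section{General results on posterior contraction}\label{s:gen}

\subsection{Bayes formula and prior mass}

A prior is a Borel probability measure on $L^1=L^1[0,1]$. It may depend on $n$. Let $f^{(m)}(x)$ be the average of $f$ over the dyadic interval of length $2^{-m}$ containing $x$. We define point values by $f(x)=\limsup_m f^{(m)}(x)$. By Fubini's theorem, any other jointly measurable version gives almost surely the same posterior.

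Let $(X_i,Y_i)$ be the points of $N$, generated under the true boundary $f_0\in L^1$. Put
\[
H(f)=e^{n\int(f-f_0)}\one(\forall i: f(X_i)\le Y_i),\qquad Z(B)=\int_BH\,d\Pi,\qquad Z=Z(L^1).
\]
The Bayes formula \cite[Lemma 2.2]{RS} reads $\Pi(B|N)=Z(B)/Z$ whenever $Z>0$. We use the prior mass condition in the form
\begin{equation}\label{PM}\tag{PM}
\int_{\{f\le f_0\}}e^{-n\|f-f_0\|_1}\,d\Pi(f)\ge e^{-n\eps},\qquad \eps\ge 1/n.
\end{equation}
For $n\eps_n\ge1$, condition (ii) implies \eqref{PM} with $\eps=(A+C)\eps_n$. Conversely, \eqref{PM} gives
\begin{equation}\label{ball}
\Pi(f\le f_0,\ \|f-f_0\|_1\le2\eps)\ge e^{-n\eps}-e^{-2n\eps}>e^{-2n\eps}.
\end{equation}
So the two conditions are equivalent up to constants.

Under \eqref{PM} we have $Z\ge e^{-n\eps}$. Since $E_{f_0}H(f)=e^{-n\|(f-f_0)_-\|_1}$ and $\Pi(B|N)\le\Pi(B|N)^{1/2}$, it follows that
\begin{align}
E_{f_0}\Pi(B|N)&\le e^{n\eps}\int_Be^{-n\|(f-f_0)_-\|_1}\,d\Pi(f),\label{first}\\
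E_{f_0}\Pi(B|N)&\le e^{n\eps/2}E_{f_0}\sqrt{Z(B)}.\label{root}
\end{align}
The first inequality contains Proposition 2.4 of \cite{RS}:
\begin{equation}\label{neg}
E_{f_0}\Pi\big(\|(f-f_0)_-\|_1\ge2\eps\,\big|\,N\big)\le e^{-n\eps}.
\end{equation}

\subsection{Main results}

The first theorem makes no assumption besides \eqref{PM}. Write
\[
F_f(t)=|\{x:|f(x)-f_0(x)|>t\}|,\qquad t\ge0 .
\]

\begin{thm}\label{t:main}
There is a universal constant $M$ such that \eqref{PM} implies
\[
E_{f_0}\Pi\Big(\exists T>0:\int_0^TF_f(t)^2\,dt>M\Big(\eps+\frac{\log(1+T/\eps)}n\Big)\Big|N\Big)\le2e^{-n\eps}.
\]
In particular, for $0<p<1/2$ there is a constant $M_p$, depending only on $p$, with
\[
E_{f_0}\Pi\big(\|f-f_0\|_p\ge M_p\eps\,\big|\,N\big)\le2e^{-n\eps}.
\]
\end{thm}

\begin{cor}\label{c:bdd}
Assume \eqref{PM} with $(\log n)/n\le\eps\le1/e$, and let $\|f-f_0\|_\infty\le R$ hold $\Pi$-almost surely. Then $E_{f_0}\Pi(\|f-f_0\|_p\ge M_{p,R}\,r_p|N)\le2e^{-n\eps}$, where
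\[
r_{1/2}=\eps\log(1/\eps),\qquad r_p=\eps^{1/(2p)}\quad\text{for }1/2<p<\infty .
\]
\end{cor}

For heights $T\le\eps e^{n\eps}$, Theorem \ref{t:main} says that $\int_0^TF_f^2\lesssim\eps$. The next result shows that essentially every error profile with this property can occur.

\begin{thm}\label{t:sharp}
Let $n\eps\ge1$. Let $\varphi\ge0$ be bounded and measurable on $[0,1)$, and suppose that $F(t)=|\{\varphi>t\}|$ satisfies $F(0)\le1/2$ and $\int_0^\infty F^2\le\eps/4$. Then for every $f_0$ there is a prior satisfying \eqref{PM} with
\[
E_{f_0}\Pi(F_f=F\,|\,N)\ge1-\frac{11}{n\eps}.
\]
\end{thm}

Take $\varphi=\tau\one_{[0,a)}$ with $\tau\ge\eps$ and $a=\frac12\sqrt{\eps/\tau}$. The choice $\tau=1$ shows that $r_p$ is sharp for $p>1/2$. Letting $\tau\to\infty$ shows that without boundedness \eqref{PM} implies no rate at all for these $p$. For $p=1/2$, the profile
\[
F(t)=\tfrac14\big(\eps/((t\vee\eps)\log(1/\eps))\big)^{1/2}\one(t<1),\qquad\eps\le1/e,
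\]
is admissible and has $\|\varphi\|_{1/2}\ge r_{1/2}/64$. A counterexample for $p=1$ with a prior not depending on $n$ is given in Remark \ref{r:fixed}.

The $L^1$-rate $\eps$ therefore requires a further hypothesis. Define
\[
A_f=\{(x,y):0\le y<f(x)-f_0(x)\},
\]
and call $|A_f\cap A_{f'}|=\int(f\wedge f'-f_0)_+$ the \emph{overlap} of $f$ and $f'$. For $\Theta\subset L^1$, $u>0$ and $0<\eta\le1/4$, consider the shell
\[
\Theta(u,\eta)=\{f\in\Theta:u\le\|f-f_0\|_1<2u,\ \|(f-f_0)_-\|_1\le\eta u\}.
\]
Let $D(u,\eta,\Theta)\in[0,\infty]$ be the supremum of the cardinalities of subsets of this shell whose pairwise overlaps are at most $\eta u$.

\begin{thm}\label{t:over}
Assume \eqref{PM}. Let $\Theta$ be a Borel set, $0<\eta\le1/4$ and $\delta\ge96\eps/\eta^2$. If $D(u,\eta,\Theta)\le e^{\eta^2nu/32}$ for all $u\ge\delta$, then
\[
E_{f_0}\Pi(\|f-f_0\|_1\ge\delta\,|\,N)\le3e^{-n\eps}+e^{n\eps}\Pi(\Theta^c).
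\]
\end{thm}

Two members of a shell with overlap at most $\eta u$ are at $L^1$-distance at least $(2-4\eta)u\ge u$. Hence $D(u,\eta,\Theta)\le\mN(u/3,\Theta,\|\cdot\|_1)$. Taking $\eta=1/4$ and $\eps=(A+C)\eps_n$, we recover the theorem quoted in the introduction up to constants, and also its version with one-sided bracketing numbers. (We make no comparison with the variant in \cite[Proposition 2.6(i)]{RS}, which is a weighted sum over brackets.)

The overlap condition is strictly weaker than entropy. For $\Theta=\{f_0+\tau\one_E:\tau>0,\ |E|\ge1/2\}$, no shell is totally bounded. Yet $D(u,1/8,\Theta)\le3$ for all $u$, because among four sets of measure at least $1/2$, two intersect in measure at least $1/6$. The condition cannot be weakened further, in the following sense.

\begin{thm}\label{t:iff}
Let $\Theta\ni f_0$ be a Borel set, and let $n\eps_n$ be nondecreasing and tend to infinity. The following are equivalent.
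\begin{itemize}
\item[(a)] There is $M$ such that for all large $n$, all $\eps\ge\eps_n$ and all priors on $\Theta$ satisfying \eqref{PM},
\[
E_{f_0}\Pi(\|f-f_0\|_1\ge M\eps\,|\,N)\le Me^{-n\eps}.
\]
\item[(b)] There are $\eta\in(0,1/4]$ and $K$ such that $D(u,\eta,\Theta)\le e^{Knu}$ for all large $n$ and all $u\ge K\eps_n$.
\end{itemize}
\end{thm}

This characterizes classes, for contraction with the exponential bound of \cite{RS}. We do not characterize individual priors. As the next two sections show, a particular prior can behave well even if its support is all of $L^1$.

The upper bounds come from weighted counts of observations above $f_0$. A \emph{weight function} is an integrable map $g:[0,1]\times[0,\infty)\to[0,1/2]$. Its ability to detect $f$ is measured by
\[
\Delta(g,f)=\int_{A_f}g-2\int g^2 .
\]

\begin{prop}\label{p:count}
Assume \eqref{PM}. Let $(g_j)$ be a countable family of weight functions, and let $w_j>0$ with $\sum_jw_j\le1$. If for each $f$ in a Borel set $B$ there is $j$ with $n\Delta(g_j,f)+\log w_j\ge\gamma$, then $E_{f_0}\Pi(B|N)\le e^{(n\eps-\gamma)/2}$.
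\end{prop}

A single $g$ serves for all $f$ such that $A_f$ is sufficiently correlated with $g$. These functions need not be close to one another, and this is why no covering is needed.

\section{Log-concave and Gaussian process priors}\label{s:lc}

A prior is \emph{log-concave} if $\Pi(tA+(1-t)B)\ge\Pi(A)^t\Pi(B)^{1-t}$ for all compact $A,B$ and $0<t<1$. This holds if and only if all finite-dimensional projections are log-concave \cite{Bo}. The property is preserved under conditioning on a convex Borel set and under tilting by the exponential of a continuous linear functional. Examples are Gaussian processes and series in any dictionary with independent Laplace or uniform coefficients. They may also be conditioned to be monotone, convex or bounded, if this event has positive probability.

\begin{thm}\label{t:lc}
Let $\Pi=\sum_jw_j\Pi_j$ be a finite or countable mixture of log-concave priors with $\sum_j\sqrt{w_j}\le e^{n\eps}$. Then \eqref{PM} implies
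\[
E_{f_0}\Pi(\|f-f_0\|_1\ge304\,\eps\,|\,N)\le2e^{-n\eps}.
\]
\end{thm}

By \eqref{neg}, it is enough to bound the single functional $\int(f-f_0)$. This is done by the following inequality, which does not involve \eqref{PM}.

\begin{prop}\label{p:lc}
For every log-concave prior and every $\delta>0$,
\[
E_{f_0}\sqrt{Z\big(\{f:\textstyle\int(f-f_0)\ge\delta\}\big)}\le e^{-n\delta/120}.
\]
\end{prop}

In the proof we reveal the data in small batches. The posterior restricted to the half-space stays log-concave, so two independent draws from it have mean overlap at least $e^{-2}\delta$. Each batch then reduces the marginal likelihood by a fixed factor. The argument is related to the martingale method of \cite{Wa}, to overlap formulas for directed polymers \cite{CY}, and to stochastic localization \cite{El}.

For Gaussian priors we can dispense with \eqref{PM} as well.

\begin{thm}\label{t:gauss}
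Let $\Pi$ be a centred Gaussian prior on $L^1$ with reproducing kernel Hilbert space $\bbH$. If $n\eps\ge1$ and
\begin{equation}\label{conc}
\inf_{v\in\bbH:\ v\le f_0,\ \|f_0-v\|_1\le\eps}\|v\|_{\bbH}^2-\log\Pi(\|f\|_1\le\eps)\le n\eps,
\end{equation}
then $E_{f_0}\Pi(\|f-f_0\|_1\ge M\eps|N)\le3e^{-n\eps}$ for a universal constant $M$.
\end{thm}

Theorem 3.1 of \cite{RS} requires continuous paths and uses the supremum norm in both terms. Its hypothesis implies \eqref{conc} with $\eps=3\eps_n$. If the paths are almost surely unbounded from above and $f_0$ is bounded, then (ii) fails for every rate. In contrast, \eqref{conc} holds with some $\eps_n\to0$ for every $f_0\in\bbH$.

\section{Wavelet series priors}\label{s:wav}

Let $(\psi_\lambda)$ be the Haar basis or a boundary corrected basis of compactly supported, H\"older continuous wavelets on $[0,1]$ as in \cite{CDV}. We write $f_\lambda=\int f\psi_\lambda$, and $|\lambda|$ for the resolution level.

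\begin{thm}\label{t:wav}
Assume \eqref{PM} and one of the following:
\begin{itemize}
\item[(a)] the coefficients $f_\lambda$ are independent under $\Pi$;
\item[(b)] $\Pi(f\text{ has more than }n\eps\text{ nonzero coefficients})\le e^{-2n\eps}$.
\end{itemize}
Then $E_{f_0}\Pi(\|f-f_0\|_1\ge M\eps|N)\le3e^{-n\eps}$, where $M$ depends only on the basis.
\end{thm}

In (a) the laws of the coefficients are arbitrary. In (b) nothing is assumed about the positions or sizes of the nonzero coefficients. This removes the tail condition on the randomly truncated prior in \cite[Theorem 4.5]{RS}.

The proof has a statistical and a deterministic part. For $0<\kappa<1$ and a dyadic interval $I$, define the local quantile
\[
q_I(h)=\inf\{t\ge0:|\{x\in I:h(x)>t\}|\le\kappa|I|\}.
\]

\begin{prop}\label{p:quant}
For any prior satisfying \eqref{PM}, the following holds for all $f$ outside a set of expected posterior mass at most $e^{-n\eps}$. For every dyadic partition $\mP$,
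\begin{equation}\label{quant}
\sum_{I\in\mP}|I|\,q_I(f-f_0)\le\frac{16}{\kappa^2}\Big(3\eps+\frac{4\,\#\mP}n\Big).
\end{equation}
\end{prop}

\begin{lem}\label{l:det}
There are $\kappa\in(0,1)$ and $C$, depending only on the basis, with the following property. If $h,h^1,h^2\in L^1$ and $h_\lambda\in\{h^1_\lambda,h^2_\lambda\}$ for all but at most $k$ indices, then some dyadic partition $\mP$ with $\#\mP\le C(k+1)$ satisfies
\[
\|h\|_1\le C\Big(\sum_{I\in\mP}|I|\,q_I(h)+\|h_-\|_1+\|h^1\|_1+\|h^2\|_1\Big).
\]
\end{lem}

For independent coefficients, an inequality of Talagrand provides $h^1$ and $h^2$ inside the ball in \eqref{ball}.

We now apply this to the priors of \cite[Section 4]{RS}. Let the basis be $s$-regular, so that in particular the wavelets are in $\mC^s$. Let
\begin{equation}\label{series}
X=\sum_\lambda d_\lambda\xi_\lambda\psi_\lambda,\qquad|d_\lambda|\asymp2^{-|\lambda|(\alpha+1/2)},\quad\alpha>0,
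\end{equation}
where the $\xi_\lambda$ are i.i.d.\ with a symmetric unimodal density $f_\xi$. We use the following small ball bound \cite[Lemma 4.1]{RS}. If $E|\xi_\lambda|^\nu<\infty$ for some $\nu>1/\alpha$, then for $0<\beta\le s$ and $R>0$ there is $D>0$ with
\begin{equation}\label{small}
\inf_{h\in\mC^\beta(R)}P(\|X-h\|_\infty\le r)\ge f_\xi\big(Dr^{-(\alpha-\beta)_+/\beta}\big)^{Dr^{-1/(\alpha\wedge\beta)}},\qquad0<r\le1 .
\end{equation}

\begin{thm}\label{t:rates}
Let $0<\beta\le s$ and $R>0$. Define $\Pi$ and $r_n$ in one of the following ways.
\begin{itemize}
\item[(a)] $\Pi$ is the law of $X$ and $f_\xi(x)\asymp e^{-\gamma|x|^q}$ for some $\gamma,q>0$. Put $r_n=n^{-\beta/(1+\beta+q(\alpha-\beta))}$ if $\beta<\alpha$, and $r_n=n^{-\alpha/(1+\alpha)}$ if $\beta\ge\alpha$.
\item[(b)] $\Pi$ is the law of $X$ and $f_\xi(x)\asymp(1+|x|)^{-1-\nu}$ for some $\nu>1/\alpha$. Put $r_n=((\log n)/n)^{\beta/(1+\beta)}$ if $\beta<\alpha$, and $r_n=n^{-\alpha/(1+\alpha)}$ if $\beta\ge\alpha$.
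\item[(c)] $\Pi$ is the law of $2^\ell X$, where $\ell$ is independent of $X$ with $P(\ell=l)=2^{-l}$ for $l\ge1$, the density $f_\xi$ is positive and log-concave, and $\beta\le\alpha\le s$. Put $r_n=n^{-\beta/(1+\beta)}$.
\end{itemize}
Then there is $M$ such that for all large $n$,
\[
\sup_{f_0\in\mC^\beta(R)}E_{f_0}\Pi(\|f-f_0\|_1\ge Mr_n|N)\le3e^{-nr_n}.
\]
In (a) and (b) the rate is exact: for some $c>0$,
\[
\sup_{f_0\in\mC^\beta(R)}E_{f_0}\Pi(\|f-f_0\|_1\ge cr_n|N)\to1 .
\]
\end{thm}

Theorem 4.2 of \cite{RS} gives the upper bound in (a) for $q>1/\alpha$. For $1/(2\alpha)<q\le1/\alpha$ it holds there under an additional restriction on the rate. Part (a) covers all $q>0$. Part (b) shows that the adaptation by polynomial tails found in \cite{AC} also occurs in this irregular model. Part (c) attains the minimax rate adaptively, without the logarithmic factor of \cite[Theorem 4.5]{RS}. Adaptation by rescaling is well known in the white noise model \cite{SVZ}.

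\appendix

\section{Proofs for Section \ref{s:gen}}

Except in the proofs of Theorems \ref{t:gauss} and \ref{t:rates}, we subtract $f_0$ from $f$ and $f_0(X_i)$ from $Y_i$, and thus assume $f_0=0$. Then $N$ has intensity $n$ on $[0,1]\times[0,\infty)$, and $H(f)=e^{n\int f}\one(N(A_f)=0)$. We write $E$ for $E_{f_0}$, and call $B$ \emph{negligible} if $E\Pi(B|N)\le e^{-n\eps}$.

\begin{proof}[Proof of Proposition \ref{p:count}]
For a weight function $g$, let $U_g=e^{n\int g}\prod_i(1-g(X_i,Y_i))$, which is almost surely positive. For bounded $u\ge0$ with $u-1$ integrable, $E\prod_iu(X_i,Y_i)=\exp(n\int(u-1))$. With $u=1-g$ this gives $EU_g=1$. With $u=\one_{A_f^c}/(1-g)$ and $|A_f|=\|f_+\|_1$ it gives
\begin{equation}\label{HU}
E\frac{H(f)}{U_g}=\exp\Big(-n\|f_-\|_1-n\int_{A_f}g+n\int_{A_f^c}\frac{g^2}{1-g}\Big)\le e^{-n\Delta(g,f)}.
\end{equation}
Let $U=\sum_jw_jU_{g_j}$. Then $EU\le1$ and $E[H(f)/U]\le e^{-\gamma}$ for $f\in B$. By the Cauchy--Schwarz inequality,
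\[
E\sqrt{Z(B)}\le(EU)^{1/2}\big(E[Z(B)/U]\big)^{1/2}\le e^{-\gamma/2}.
\]
Now apply \eqref{root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $J_k=[2^{k-1}\eps,2^k\eps)$. For $K\ge1$ and integers $0\le i_k\le\frac12\sqrt{n|J_k|}$, set
\[
g(x,y)=\sum_{k=1}^K\frac{i_k\one_{J_k}(y)}{\sqrt{n|J_k|}},\qquad w=4^{-K}\exp\Big(-\sum_{k=1}^Ki_k^2\Big).
\]
Since $\sum_{i\ge0}e^{-i^2}\le2$, the weights sum to at most one.

Given $f$, put $G(t)=|\{f>t\}|$ and $z_k=\sqrt{n|J_k|}\,G(2^k\eps)$, and choose $i_k=\lfloor z_k/4\rfloor$. As $G$ is nonincreasing,
\[
n\Delta(g,f)\ge\sum_k(i_kz_k-2i_k^2)\ge2\sum_ki_k^2 .
\]
Using $z_k^2\le32(i_k^2+1)$, we get $n\Delta(g,f)+\log w\ge\sum_{k\le K}z_k^2/32-3K$. By Proposition \ref{p:count} with $\gamma=3n\eps$, outside a negligible set we have $\sum_{k\le K}z_k^2\le96(n\eps+K)$ for all $K$. Then
\[
\int_0^{2^{K+1}\eps}G^2\le2\eps+\sum_{k=1}^K|J_{k+1}|\,G(2^k\eps)^2\le194\eps+\frac{192K}n .
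\]
Take $K=\lceil\log_2(1+T/\eps)\rceil$. The function $G_-(t)=|\{f<-t\}|$ satisfies $\int_0^\infty G_-^2\le\|f_-\|_1$, which is at most $2\eps$ outside the negligible set in \eqref{neg}. Since $F_f=G+G_-$, the first claim follows.

For the same $f$, monotonicity and $n\eps\ge1$ give $tF_f(t)^2\le M\eps(1+\log(1+t/\eps))$. Therefore
\[
\int|f|^p=p\int_0^\infty t^{p-1}F_f(t)\,dt\le\eps^p\Big(1+p\sqrt M\int_1^\infty u^{p-3/2}\sqrt{1+\log(1+u)}\,du\Big).
\]
The last integral is finite for $p<1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bdd}]
We may assume $R\ge1$. Since $\log(1+R/\eps)\le\log(1+Rn)\lesssim n\eps$, Theorem \ref{t:main} gives $\int_0^RF_f^2\lesssim\eps$ outside the exceptional set. Now use
\[
\int|f|^p\le\eps^p+p\Big(\int_0^RF_f^2\Big)^{1/2}\Big(\int_\eps^Rt^{2p-2}\,dt\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Extend $\varphi$ periodically, and let $V_1,\dots,V_m$ be independent and uniform on $[0,1)$. Let $\mu$ be the law of the function that equals $\varphi(mx+V_j)$ on $[(j-1)/m,j/m)$. Then $F_f=F$ and $\int f=\int_0^\infty F$ for $\mu$-almost all $f$. The prior $\Pi=e^{-n\eps}\delta_0+(1-e^{-n\eps})\mu$ satisfies \eqref{PM}.

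With probability at least $1-(n\|\varphi\|_\infty)^2/(2m)$, the points with $Y_i<\|\varphi\|_\infty$ lie over distinct intervals of this grid. Choose $m$ so that this probability is at least $1-1/(n\eps)$. On this event, almost surely,
\[
\int H\,d\mu=e^W,\qquad W=n\int_0^\infty F+\sum_i\log(1-F(Y_i)).
\]
For $0\le u\le1/2$ we have $u+\log(1-u)\ge-u^2$ and $\log^2(1-u)\le2u^2$. Hence $EW\ge-n\eps/4$ and $\operatorname{Var}W\le n\eps/2$. Chebyshev's inequality gives $P(W<-n\eps/2)\le8/(n\eps)$. Outside the two exceptional events, the posterior weight of the component $\delta_0$ is at most $2e^{-n\eps/2}\le2/(n\eps)$.
\end{proof}

\begin{rem}\label{r:fixed}\upshape
For $0<a<1$ there is a single bounded prior that satisfies \eqref{PM} with $\eps\asymp n^{-a}$ for all large $n$ and has $L^1$-error of order at least $n^{-a/2}$. Let $b_l=2^{l(1-a)}$. Let $\mu_l$ be built as above from the indicator of $[0,\theta2^{-al/2})$, with $m=8^l$ and $\theta\le1/2$. Put
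\[
\Pi\propto\sum_{l\ge1}e^{-b_l}(\delta_{-2^{-al}}+\mu_l).
\]
Let $2^k\le n<2^{k+1}$. The $k$th atom yields \eqref{PM}. All atoms, together with the $\mu_l$ for $l\ge k$, contribute $O(ke^{-b_k})$ to $EZ$.

Fix $r$ with $2^{-r(1-a)}\le1/4$, and then $\theta$ with $2^{1+ar}\theta^2\le1/8$. The preceding computation, with $b_k/2$ in place of $n\eps$, shows that $\mu_{k-r}$ contributes at least a constant times $e^{-b_k/2}$ to $Z$, with probability tending to one. So the posterior concentrates on the components $\mu_l$ with $l<k$, where $\|f\|_1\ge\theta n^{-a/2}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:over}]
Let $u=2^i\delta$ with $i\ge0$. Choose a maximal family $f_1,\dots,f_d$ in $\Theta(u,\eta)$ with pairwise overlaps at most $\eta u$. Every $f$ in the shell has overlap larger than $\eta u$ with some $f_j$. For $f=f_j$ this holds because $|A_f|\ge(1-\eta)u$. With $g_j=\frac\eta8\one_{A_{f_j}}$ and $w_j=1/d$ we obtain
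\[
n\Delta(g_j,f)+\log w_j\ge n\Big(\frac{\eta^2u}8-\frac{\eta^2u}{16}\Big)-\frac{\eta^2nu}{32}\ge3\cdot2^in\eps .
\]
By Proposition \ref{p:count}, these shells have total expected posterior mass at most
\[
\sum_{i\ge0}e^{(1-3\cdot2^i)n\eps/2}\le2e^{-n\eps}.
\]
Since $2\eps\le\eta\delta$, they contain every $f\in\Theta$ with $\|f\|_1\ge\delta$ and $\|f_-\|_1<2\eps$. Conclude by \eqref{neg}, and by \eqref{first} for $B=\Theta^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
{\it (b) implies (a).} Fix an integer $r\ge1\vee64K/\eta^2$ and put $n'=\lceil n/r\rceil$. For large $n$ we have $n'\le2n/r$ and $\eps_{n'}\le n\eps_n/n'\le r\eps_n$. Applying (b) at $n'$ gives $D(u,\eta,\Theta)\le e^{\eta^2nu/32}$ for $u\ge Kr\eps_n$. Theorem \ref{t:over} yields (a) with $M=\max(Kr,96/\eta^2)$.

{\it (a) implies (b).} We may assume $M\ge2$. Put $\eta=1/(2M)$, and for $u\ge M\eps_n$ let $\eps=u/M=2\eta u$. Suppose that $D(u,\eta,\Theta)\ge e^{2nu}$. Choose $f_1,\dots,f_d\in\Theta(u,\eta)$ with $d\ge e^{2nu}$ and pairwise overlaps at most $\eta u$. Let
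\[
L_j=e^{n|A_{f_j}|}\one(N(A_{f_j})=0),\qquad\bar L=\frac1d\sum_jL_j.
\]
Then $E\bar L=1$ and $EL_jL_k=\exp(n|A_{f_j}\cap A_{f_k}|)$. Hence $E\bar L^2\le e^{n\eta u}+1\le2e^{n\eps/2}$, and the Paley--Zygmund inequality gives $P(\bar L\ge1/2)\ge e^{-n\eps/2}/8$.

The prior $e^{-n\eps}\delta_0+(1-e^{-n\eps})d^{-1}\sum_j\delta_{f_j}$ satisfies \eqref{PM}, and $H(f_j)\ge e^{-n\eps/2}L_j$. On $\{\bar L\ge1/2\}$, the posterior odds of $\{f_1,\dots,f_d\}$ are thus at least $\frac12(1-e^{-n\eps})e^{n\eps/2}\ge\frac12$. Consequently
\[
E\Pi(\|f\|_1\ge M\eps|N)\ge e^{-n\eps/2}/24 .
\]
This contradicts (a) once $e^{n\eps_n/2}>24M$. So (b) holds with $K=M$.
\end{proof}

\section{Proofs for Section \ref{s:lc}}

\begin{proof}[Proof of Proposition \ref{p:lc}]
Fix $R>\delta$ and consider the convex set $B_R=\{f:\int f\ge\delta,\ \|f\|_1\le R\}$.

{\it Overlap of two draws.} Let $\mu$ be a log-concave probability measure concentrated on $B_R$, and put $p(x,y)=\mu(f:(x,y)\in A_f)$. Then $\int p\le R$. A real log-concave variable $V$ satisfies Gr\"unbaum's inequality $P(V\ge EV)\ge1/e$, see \cite[Lemma 5.4]{LV}. So for an independent copy $V'$,
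\[
E(V\wedge V')_+=\int_0^\infty P(V>y)^2\,dy\ge e^{-2}EV .
\]
Apply this to the continuous linear functional $V=f^{(m)}(x)$ and integrate over $x$. Letting $m\to\infty$, dominated convergence gives
\[
\int p^2=\iint\Big(\int(f\wedge f')_+\Big)d\mu(f)\,d\mu(f')\ge e^{-2}\delta .
\]

{\it One batch.} Take $g=p/4$. Then $\int\Delta(g,f)\,d\mu(f)=\frac18\int p^2$, and $|\Delta(g,f)|\le R$ on $B_R$. Let $H_\tau$ be defined like $H$, for a PPP of intensity $\tau\le1/R$. We use Cauchy--Schwarz, \eqref{HU} with $\tau$ in place of $n$, and $e^{-u}\le1-u+u^2$ for $|u|\le1$. This gives
\begin{equation}\label{step}
E\Big(\int H_\tau\,d\mu\Big)^{1/2}\le\Big(\int e^{-\tau\Delta(g,f)}d\mu(f)\Big)^{1/2}\le\exp\Big(-\frac{\tau\delta}{16e^2}+\frac{\tau^2R^2}2\Big).
\end{equation}

{\it Iteration.} Write $N$ as the sum of $k\ge nR$ independent PPPs $N_1,\dots,N_k$ of intensity $\tau=n/k$. Let
\[
Z_l=\int_{B_R}e^{l\tau\int f}\,\one\big((N_1+\dots+N_l)(A_f)=0\big)\,d\Pi(f),
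\]
so that $Z_0\le1$ and $Z_k=Z(B_R)$. Each constraint $f(X_i)\le Y_i$ defines a convex Borel set. If $Z_l>0$, normalizing the integrand therefore gives a log-concave probability measure $\mu_l$ on $B_R$. Moreover $Z_{l+1}=Z_l\int H_\tau\,d\mu_l$, where $H_\tau$ is computed from $N_{l+1}$. If $Z_l=0$, then $Z_{l+1}=0$. Applying \eqref{step} conditionally $k$ times, we find
\[
E\sqrt{Z(B_R)}\le\exp\Big(-\frac{n\delta}{16e^2}+\frac{n^2R^2}{2k}\Big).
\]
Let $k\to\infty$ and then $R\to\infty$, and note that $16e^2<120$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lc}]
Let $B=\{f:\int f\ge300\eps\}$. By \eqref{root}, subadditivity of the square root and Proposition \ref{p:lc},
\[
E\Pi(B|N)\le e^{n\eps/2}\sum_j\sqrt{w_j}\,e^{-5n\eps/2}\le e^{-n\eps}.
\]
The claim follows from \eqref{neg} and $\|f\|_1=\int f+2\|f_-\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gauss}]
The infimum in \eqref{conc} is over a nonempty closed convex subset of $\bbH$, so it is attained at some $v$. Let $\mu$ be $\Pi$ conditioned on $\{\|f\|_1\le\eps\}$. Put $Y_i'=Y_i-f_0(X_i)$ and
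\[
K=\{w:\|w\|_1\le\eps,\ \limsup_m|w^{(m)}(X_i)|\le Y_i'\text{ for all }i\}.
\]
On $v+K$ we have $H\ge e^{-2n\eps}$. Since $K$ is symmetric, the Cameron--Martin formula gives $\Pi(v+K)\ge e^{-\|v\|_\bbH^2/2}\Pi(K)$. Hence $Z\ge e^{-3n\eps}\mu(K)$. We claim that
\begin{equation}\label{inv}
E_{f_0}\,\mu(K)^{-1/2}\le e^{5n\eps}.
\end{equation}

Let $V$ be a symmetric log-concave real variable with $E|V|=\sigma>0$. The function $G(y)=P(|V|\le y)$ is concave and $G(2\sigma)\ge1/2$. Thus $G(y)\ge y/(4\sigma)$ for $y\le2\sigma$, and $G(y)^{-1/2}-1\le1-G(y)$ for $y\ge2\sigma$. It follows that
\begin{equation}\label{oned}
\int_0^\infty(G(y)^{-1/2}-1)\,dy\le(4\sqrt2-2)\sigma+\sigma\le5\sigma .
\end{equation}
This is trivially true for $\sigma=0$ as well.

The points $(X_i,Y_i')$ with $Y_i'\le T$ are a Poisson$(nT)$ number of independent uniform points in $[0,1]\times[0,T]$. Impose their constraints one after another. After each step, the conditioned measure $\mu'$ is symmetric, log-concave and carried by the ball of radius $\eps$. For almost every $x$, the value $w(x)$ is the $\mu'$-almost sure limit of $w^{(m)}(x)$, so its law is symmetric and log-concave. Its first absolute moment $\sigma(x)$ satisfies $\int\sigma\le\eps$.

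By \eqref{oned}, each new constraint therefore multiplies the expected inverse square root of the remaining mass by at most $1+5\eps/T$. Averaging over the number of points gives the bound $e^{5n\eps}$. Letting $T\to\infty$ proves \eqref{inv} by monotone convergence.

Hence $Z>0$ almost surely, and by Markov's inequality $Z\ge e^{-15n\eps}$ with probability at least $1-e^{-n\eps}$. The proof of Theorem \ref{t:lc} uses \eqref{PM} only through the lower bound on $Z$. Repeat it on this event with $15\eps$ in place of $\eps$.
\end{proof}

\section{Proofs for Section \ref{s:wav}}

\begin{proof}[Proof of Proposition \ref{p:quant}]
For a dyadic partition $\mP$ and integers $i_I\ge0$, let $u_I=16i_I/(\kappa^2n|I|)$ and
\[
g(x,y)=\frac\kappa4\sum_{I\in\mP}\one(x\in I,\ y<u_I),\qquad w=16^{-\#\mP}\exp\Big(-\sum_Ii_I\Big).
\]
There are at most $4^r$ dyadic partitions with $r$ cells, and $\sum_{i\ge0}e^{-i}\le2$. So the weights sum to at most one.

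Given $f$, choose $i_I=\lfloor\kappa^2n|I|q_I(f)/16\rfloor$. Then $u_I\le q_I(f)$, so $|I\cap\{f>y\}|\ge\kappa|I|$ for $0\le y<u_I$. This yields $n\Delta(g,f)\ge\frac{\kappa^2}8n\sum_I|I|u_I=2\sum_Ii_I$, and hence
\[
n\Delta(g,f)+\log w\ge\frac{\kappa^2n}{16}\sum_I|I|q_I(f)-4\,\#\mP .
\]
Apply Proposition \ref{p:count} with $\gamma=3n\eps$.
\end{proof}

We use three standard properties of the basis. They hold with a constant $L\ge1$ and a coarsest level $j_0$.
\begin{itemize}
\item[(W1)] Apart from finitely many scaling functions, the $\psi_\lambda$ correspond to the dyadic intervals $I_\lambda$ of length $2^{-|\lambda|}\le2^{-j_0}$. Each vanishes outside an interval $S_\lambda$ with $I_\lambda\subset S_\lambda\subset[0,1]$ and $|S_\lambda|\le L|I_\lambda|$.
\item[(W2)] For $m\ge j_0$, the projection $P_m$ onto the scaling functions and the wavelets with $|\lambda|<m$ has a symmetric kernel bounded in modulus by $L2^m\one(|x-y|\le L2^{-m})$. Moreover $P_m1=1$, and $P_mh\to h$ in $L^1$.
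\item[(W3)] For every finite set $\Gamma$ of wavelet indices, $Q_\Gamma h=\sum_{\lambda\in\Gamma}h_\lambda\psi_\lambda$ satisfies $|\{|Q_\Gamma h|>t\}|\le L\|h\|_1/t$.
\end{itemize}
Property (W3) is the usual weak type bound. In the Calder\'on--Zygmund decomposition of $h$ at height $t$, the bounded part is handled by $\|Q_\Gamma\|_{L^2\to L^2}\le1$. Let $b_I$ be a piece with mean zero on a dyadic interval $I$. The terms $\langle b_I,\psi_\lambda\rangle\psi_\lambda$ with $|I_\lambda|\le|I|$ vanish outside a fixed dilate of $I$. On each coarser level, boundedly many terms are nonzero, and they have $L^1$-norm $\lesssim(|I|/|I_\lambda|)^a\|b_I\|_1$, where $a$ is the H\"older exponent. For the Haar basis these last terms vanish.

Call a dyadic partition \emph{balanced} if the lengths of adjacent cells differ by a factor of at most two. The next lemma is a one-dimensional form of the mesh completion estimate of \cite{BDD}.

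\begin{lem}\label{l:bal}
If $r$ dyadic intervals are marked, there is a balanced dyadic partition with at most $5r+1$ cells, none of which is marked.
\end{lem}

\begin{proof}
Start from the trivial partition. As long as some cell $I$ is marked, do the following. Take the maximal run $\mathcal R$ of consecutive cells containing $I$ whose lengths double at each step away from $I$, and bisect every cell of $\mathcal R$. By maximality, the partition stays balanced. Each marked interval triggers at most one such step.

Call a cell steep if it has one longer and one shorter neighbour. Before a step, at least $\#\mathcal R-3$ cells of $\mathcal R$ are steep. None of the new cells is steep, because each has a neighbour of equal length. Among the other cells, only the two adjacent to $\mathcal R$ can become steep. So the number of cells plus the number of steep cells increases by at most $\#\mathcal R-(\#\mathcal R-3)+2=5$ in each step.
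\end{proof}

\begin{proof}[Proof of Lemma \ref{l:det}]
Choose an integer $G\ge j_0$ with $8L^32^{-G}\le1/12$, and put $\kappa=1/(96L2^G)$. Note that $L2^{-G}\le1/8$.

{\it The partition.} Let $\Lambda$ be the set of wavelet indices with $h_\lambda\notin\{h^1_\lambda,h^2_\lambda\}$. Write $3I$ for the concentric triple of $I$. Mark a dyadic interval $I$ if
\[
\sum_{\lambda\in\Lambda:\ I_\lambda\subset3I,\ |I_\lambda|\le|I|}\frac{|I_\lambda|}{|I|}>\frac\kappa L .
\]
Each $\lambda$ contributes to at most three intervals per level. So the left side, summed over all $I$, is at most $6k$, and at most $6Lk/\kappa$ intervals are marked. Let $\mP$ be given by Lemma \ref{l:bal}.

Fix $I\in\mP$ with $|I|=2^{-j}$, and let $m=j+G$. Let $\tilde I$ be the union of $I$ and its adjacent cells. Then $|\tilde I|\le5|I|$, and $\tilde I$ contains all points of $[0,1)$ at distance less than $|I|/2$ from $I$. Put
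\[
a_I=\int_{\tilde I}|h|,\qquad b_I=\int_{\tilde I}(|h^1|+|h^2|),\qquad\bar q_I=\max_{J\in\mP,\ J\subset\tilde I}q_J(h).
\]

{\it Reduction to $P_mh$.} Let $\chi(x)=(1-4\operatorname{dist}(x,I)/|I|)_+$ and $I^*=\{\chi>0\}$, so that $|I^*|\le\frac32|I|$. By (W2), $P_m\chi-\chi$ vanishes outside $\tilde I$ and is bounded by $8L^32^{-G}\le1/12$. Hence
\begin{equation}\label{red}
\int_Ih_+\le\int\chi h+\int\chi h_-\le\int\chi P_mh+\frac{a_I}{12}+\int_{\tilde I}h_- .
\end{equation}
Also by (W2), $|P_mh|\le L2^Ga_I/|I|$ on $I^*$.

{\it The fine levels.} If $|\lambda|\ge m$ and $S_\lambda$ meets $I^*$, then $S_\lambda\subset\tilde I\cap3I$. Since $I$ is not marked, the sets $S_\lambda$ of this kind with $\lambda\in\Lambda$ cover measure at most $\kappa|I|$. On the rest of $I^*$, for each $m'>m$,
\[
P_{m'}h-P_mh=Q_{\Gamma_1}(h^1\one_{\tilde I})+Q_{\Gamma_2}(h^2\one_{\tilde I})
\]
with suitable finite sets $\Gamma_1,\Gamma_2$. By (W3), the right side exceeds $Lb_I/(\kappa|I|)$ in modulus on a set of measure at most $2\kappa|I|$. By Fatou's lemma along an almost everywhere convergent subsequence, the same is true of $h-P_mh$ on the rest of $I^*$.

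Finally, $h\le\bar q_I$ on $\tilde I$ outside a set of measure $5\kappa|I|$. Altogether, $P_mh\le\bar q_I+Lb_I/(\kappa|I|)$ on $I^*$ outside a set of measure $8\kappa|I|$. As $8\kappa L2^G=1/12$, we obtain
\begin{equation}\label{loc}
\int\chi P_mh\le\frac32|I|\bar q_I+\frac{3L}{2\kappa}b_I+\frac{a_I}{12}.
\end{equation}

{\it Summation.} Each point lies in at most three of the sets $\tilde I$, and $\sum_I|I|\bar q_I\le5\sum_I|I|q_I(h)$. Summing \eqref{red} and \eqref{loc} over $\mP$ gives
\[
\|h_+\|_1\le\frac{15}2\sum_I|I|q_I(h)+\frac{9L}{2\kappa}(\|h^1\|_1+\|h^2\|_1)+3\|h_-\|_1+\frac12\|h\|_1 .
\]
Add $\|h_-\|_1$ to both sides and absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wav}]
We first find a compact set $B\subset\{\|f\|_1\le2\eps\}$ for which
\[
d(f)=\inf_{f^1,f^2\in B}\#\{\lambda:f_\lambda\notin\{f^1_\lambda,f^2_\lambda\}\}
\]
satisfies
\begin{equation}\label{tal}
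\Pi(d>9n\eps)\le e^{-2n\eps}.
\end{equation}

In case (a), use \eqref{ball} and inner regularity to choose $B$ with $\Pi(B)\ge e^{-2n\eps}$. Enumerate the basis, and define $d_r$ like $d$, counting only the first $r$ indices. Talagrand's inequality for control by two points \cite[Theorem 3.1.1]{Ta} states that for a product probability measure $P$ on $\R^r$ and a compact set $A$,
\[
\int2^{\min_{y,y'\in A}\#\{i:\,x_i\notin\{y_i,y_i'\}\}}\,dP(x)\le P(A)^{-2}.
\]
Applied to the projection of $B$, it gives $\int2^{d_r}d\Pi\le e^{4n\eps}$. For fixed $f$ and $k$, the pairs in $B^2$ with at most $k$ mismatches among the first $r$ indices form a decreasing sequence of compact sets. Hence $d_r\uparrow d$. Markov's inequality gives \eqref{tal}, since $9\log2>6$.

In case (b), return for a moment to the original coordinates. By \eqref{ball}, some $f^1$ with $\|f^1-f_0\|_1\le2\eps$ has at most $n\eps$ nonzero coefficients. Every $f$ with at most $n\eps$ nonzero coefficients differs from $f^1$ in at most $2n\eps$ of them. So \eqref{tal} holds with $B=\{f^1-f_0\}$.

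By \eqref{first}, the set $\{d>9n\eps\}$ is negligible. Take $\kappa$ from Lemma \ref{l:det}. Outside this set and the negligible sets of \eqref{neg} and Proposition \ref{p:quant}, the lemma applies to $h=f$ with $k\le9n\eps$. Together with \eqref{quant} and $n\eps\ge1$, it gives $\|f\|_1<M\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rates}]
{\it Upper bounds.} In (a) and (b), apply \eqref{small} with $r=r_n$ and $h=f_0-r_n\in\mC^\beta(R+1)$. By the choice of $r_n$,
\[
\Pi(f_0-2r_n\le f\le f_0)\ge e^{-Cnr_n},
\]
uniformly over $f_0\in\mC^\beta(R)$. So \eqref{PM} holds with $\eps=(C+2)r_n$, and Theorem \ref{t:wav} applies.

In (c), let $r=r_n$ and choose $l\ge1$ with $2^l\asymp r^{-(\alpha-\beta)/\beta}$. Extending $f_0$ and smoothing it with a kernel of high order and bandwidth of order $r^{1/\beta}$ gives $v$ with $\|v-f_0\|_\infty\le r$ and $\|v\|_{\mC^\alpha}\lesssim2^l$. Apply \eqref{small} with smoothness $\alpha$, centre $2^{-l}(v-2r)$ and radius $2^{-l}r\asymp r^{\alpha/\beta}$. We get
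\[
\Pi(f_0-4r\le f\le f_0)\ge2^{-l}e^{-Cr^{-1/\beta}}\ge e^{-C'nr}.
\]
The laws of the $2^lX$ are log-concave, and $\sum_{l\ge1}2^{-l/2}<e$. Thus Theorem \ref{t:lc} applies.

{\it Lower bounds.} As in \cite{Ca}, we show that a smaller ball has too little prior mass. Let $\zeta=cr_n$. There is $C_0$ with $\sum_{|\lambda|=j}|h_\lambda|\le C_02^{j/2}\|h\|_1$ for all $h$ and $j\ge j_0$. If $\|f-f_0\|_1\le\zeta$, then at least half of the $2^j$ coefficients of $f-f_0$ at level $j$ have modulus at most $2C_02^{-j/2}\zeta$. By independence,
\[
\Pi(\|f-f_0\|_1\le\zeta)\le(4\pi_j)^{2^{j-1}},\qquad\pi_j=\max_{|\lambda|=j}P\big(|d_\lambda\xi_\lambda-(f_0)_\lambda|\le2C_02^{-j/2}\zeta\big).
\]

If $\beta\ge\alpha$, take $f_0=0$. Since $f_\xi$ is bounded, $\pi_j\lesssim2^{j\alpha}\zeta$. So $\pi_j\le1/8$ for a level with $2^j\asymp\zeta^{-1/\alpha}$.

If $\beta<\alpha$, take $f_0=c_02^{-j(\beta+1/2)}\sum_{|\lambda|=j}\psi_\lambda$. For small $c_0$, this lies in $\mC^\beta(R)$ for every $j$. Let $j$ be the largest level with $4C_0\zeta\le c_02^{-j\beta}$, so that $2^j\asymp\zeta^{-1/\beta}$. The event defining $\pi_j$ forces $|\xi_\lambda|\gtrsim2^{j(\alpha-\beta)}$. For large $n$, it follows that $-\log(4\pi_j)\gtrsim\zeta^{-q(\alpha-\beta)/\beta}$ in (a), and $-\log(4\pi_j)\gtrsim\log(1/\zeta)$ in (b).

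In all cases, for $c\le1$ and large $n$,
\[
-\log\Pi(\|f-f_0\|_1\le cr_n)\gtrsim c^{-1/(\alpha\wedge\beta)}nr_n,
\]
with a constant independent of $c$. Since \eqref{PM} holds with $\eps=(C+2)r_n$, inequality \eqref{first} shows that for small $c$ the expected posterior mass of this ball tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} {\sc Agapiou, S., and Castillo, I.} Heavy-tailed Bayesian nonparametric adaptation. {\em Ann. Statist. 52} (2024), 1433--1459.

\bibitem{ACE} {\sc Agapiou, S., Castillo, I., and Egels, P.} Leveraging tails for adaptation. arXiv:2606.20480 (2026).

\bibitem{ADH} {\sc Agapiou, S., Dashti, M., and Helin, T.} Rates of contraction of posterior distributions based on $p$-exponential priors. {\em Bernoulli 27} (2021), 1616--1642.

\bibitem{BSW} {\sc Barron, A., Schervish, M. J., and Wasserman, L.} The consistency of posterior distributions in nonparametric problems. {\em Ann. Statist. 27} (1999), 536--561.

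\bibitem{BPY} {\sc Bhattacharya, A., Pati, D., and Yang, Y.} Bayesian fractional posteriors. {\em Ann. Statist. 47} (2019), 39--66.

\bibitem{BDD} {\sc Binev, P., Dahmen, W., and DeVore, R.} Adaptive finite element methods with convergence rates. {\em Numer. Math. 97} (2004), 219--268.

\bibitem{Bi} {\sc Birg\'e, L.} Model selection for Poisson processes. {\em IMS Lecture Notes Monogr. Ser. 55} (2007), 32--64.

\bibitem{Bo} {\sc Borell, C.} Convex measures on locally convex spaces. {\em Ark. Mat. 12} (1974), 239--252.

\bibitem{Ca} {\sc Castillo, I.} Lower bounds for posterior rates with Gaussian process priors. {\em Electron. J. Stat. 2} (2008), 1281--1299.

\bibitem{CDV} {\sc Cohen, A., Daubechies, I., and Vial, P.} Wavelets on the interval and fast wavelet transforms. {\em Appl. Comput. Harmon. Anal. 1} (1993), 54--81.

\bibitem{CY} {\sc Comets, F., and Yoshida, N.} Brownian directed polymers in random environment. {\em Comm. Math. Phys. 254} (2005), 257--287.

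\bibitem{El} {\sc Eldan, R.} Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\em Geom. Funct. Anal. 23} (2013), 532--569.

\bibitem{GGV} {\sc Ghosal, S., Ghosh, J. K., and van der Vaart, A. W.} Convergence rates of posterior distributions. {\em Ann. Statist. 28} (2000), 500--531.

\bibitem{GV} {\sc Ghosal, S., and van der Vaart, A. W.} Convergence rates of posterior distributions for non-i.i.d.\ observations. {\em Ann. Statist. 35} (2007), 192--223.

\bibitem{LV} {\sc Lov\'asz, L., and Vempala, S.} The geometry of logconcave functions and sampling algorithms. {\em Random Structures Algorithms 30} (2007), 307--358.

\bibitem{MR} {\sc Meister, A., and Rei\ss, M.} Asymptotic equivalence for nonparametric regression with non-regular errors. {\em Probab. Theory Related Fields 155} (2013), 201--229.

\bibitem{RS} {\sc Rei\ss, M., and Schmidt-Hieber, J.} Posterior contraction rates for support boundary recovery. {\em Stochastic Process. Appl. 130} (2020); arXiv:1703.08358.

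\bibitem{RS2} {\sc Rei\ss, M., and Schmidt-Hieber, J.} Nonparametric Bayesian analysis of the compound Poisson prior for support boundary recovery. {\em Ann. Statist. 48} (2020), 1432--1451.

\bibitem{SVZ} {\sc Szab\'o, B., van der Vaart, A. W., and van Zanten, J. H.} Empirical Bayes scaling of Gaussian priors in the white noise model. {\em Electron. J. Stat. 7} (2013), 991--1018.

\bibitem{Ta} {\sc Talagrand, M.} Concentration of measure and isoperimetric inequalities in product spaces. {\em Publ. Math. IH\'ES 81} (1995), 73--205.

\bibitem{VZ} {\sc van der Vaart, A. W., and van Zanten, J. H.} Rates of contraction of posterior distributions based on Gaussian process priors. {\em Ann. Statist. 36} (2008), 1435--1463.

\bibitem{Wa} {\sc Walker, S.} New approaches to Bayesian consistency. {\em Ann. Statist. 32} (2004), 2028--2043.

\bibitem{Xi} {\sc Xing, Y.} Convergence rates of nonparametric posterior distributions. arXiv:0804.2733 (2008).

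\bibitem{Zh} {\sc Zhang, T.} From $\eps$-entropy to KL-entropy: analysis of minimum information complexity density estimation. {\em Ann. Statist. 34} (2006), 2180--2210.

\end{thebibliography}
\end{document}
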